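# A Short Proof of the Bound on Particle–Hole Ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Knörrer and Trubowitz proved that the compound particle–hole ladders of a two dimensional fermion gas with a strictly convex Fermi curve are bounded, in sectorized position space norms, uniformly in the infrared cutoff. We derive their theorem, and its companion on the infrared limit, from estimates on a scalar bubble at a fixed point of the Fermi curve. Spin independence is not needed.

**Table of Contents**

- §I Introduction
- §II Reduction to Scalar Bubbles
- §III Bubbles
- Appendix A: Bounds on Propagators
- Appendix B: Translates of the Fermi Curve
- References
- Notation

## I. Introduction

This paper gives a short proof of the uniform bound on compound particle–hole ladders of Feldman, Knörrer and Trubowitz [FKTl, Theorem I.20]. That bound is one of the inputs to their construction of a two dimensional Fermi liquid [FKTf]. Momenta are written $k=(k_0,\mathbf k)\in\mathbb R\times\mathbb R^2$. The free propagator $1/(\imath k_0-e(\mathbf k))$ is singular when $k_0=0$ and $\mathbf k$ lies on the Fermi curve $F=\{e=0\}$.

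### Ladders in Momentum Space

A particle–hole ladder is a chain of four-legged rungs. Consecutive rungs are joined by a bubble, a pair of propagators with momenta $k+t$ and $k$. All bubbles have the same transfer momentum $t$. Power counting assigns a contribution of order one to every scale of a bubble, so a uniform bound requires a cancellation. Moreover, the bubble is discontinuous at $t=0$, while the theorem asks for $L^1$ bounds in position space.

We need the cancellation only for a linear dispersion relation, where it is the residue computation familiar from Fermi liquid theory [N, MCD]. A related argument, due to Salmhofer, is [FKTl, Lemma I.1].

Fix a scale parameter $M\ge2$ and a function $\varphi\in C_0^\infty((-2,2))$ that equals one on $[-1,1]$. For $\xi=(\xi_0,\xi_1)\in\mathbb R^2$ and $|w-\imath|\le\frac12$, set
$$c_w^{(\ge m)}(\xi)=\frac{\varphi(M^{2m-1}|\xi|^2)}{w\xi_0-\xi_1},\qquad c_w^{(m)}=c_w^{(\ge m)}-c_w^{(\ge m+1)}.$$
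The model bubble, defined for $\zeta\neq0$, and its single scale part are
$$g_w(\zeta)=\int d\xi\ c_w^{(\ge0)}(\xi+\zeta)\,c_w^{(\ge0)}(\xi),\qquad 
\gamma_w(\zeta)=\sum_{\sigma=0,1}\int d\xi\ c_w^{(0)}\big(\xi+(-1)^\sigma\zeta\big)\,c_w^{(\ge\sigma)}(\xi).$$
Both vanish for $|\zeta|>\sqrt{8M}$.

**Lemma I.1**

*i) $\gamma_w\in C_0^\infty(\mathbb R^2)$, and $\gamma_w(\zeta)=g_w(\zeta)-g_w(M\zeta)$ for $\zeta\ne0$.*

*ii) For every unit vector $\mathbf u$, the function $s\mapsto g_w(s\mathbf u)$ extends to an element of $C_0^\infty(\mathbb R)$.*

*In both parts, each derivative is bounded uniformly in $w$.*

**Proof:** i) $\gamma_w$ is a sum of convolutions of a $C_0^\infty$ function with compactly supported integrable functions. After the shift $\xi\to\xi+\zeta$ in the term $\sigma=1$, its integrand is
$$c_w^{(\ge0)}(\xi+\zeta)c_w^{(\ge0)}(\xi)-c_w^{(\ge1)}(\xi+\zeta)c_w^{(\ge1)}(\xi).$$
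By scaling, the second product integrates to $g_w(M\zeta)$.

ii) Write $\xi=x\mathbf u+y\mathbf u^\perp$. Since $|w\xi_0-\xi_1|\ge\frac12|\xi|$, this denominator is a multiple of $x+yz$ with $z\notin\mathbb R$. For $y\ne0$,
$$\int_{-\infty}^\infty\frac{dx}{(x+s+yz)(x+yz)}=0,$$
because both poles lie in the same half plane. So for $s\ne0$ we may subtract the characteristic function of the strip $|y|\le\frac12$ from the numerator in $g_w(s\mathbf u)$. All integrals involved converge absolutely.

Let $|s|\le\frac14$. The new numerator vanishes on the square $|x|,|y|\le\frac12$ and for $|y|>\sqrt{2M}$. Elsewhere the integrand and its $s$-derivatives are $O(|\xi|^{-2})$. Hence $g_w(s\mathbf u)$ extends smoothly to $|s|<\frac14$. The identity $g_w(M\zeta)=g_w(\zeta)-\gamma_w(\zeta)$ carries smoothness to all $s$. ∎

### Scales and Sectors

The setting is that of [FKTl, §I]. Fix integers $r_0,r_e\ge6$ and a number $\frac12<\aleph<\frac23$. Put
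$$\mathfrak l_j=M^{-\aleph j},\qquad \Delta=\{\delta\in\mathbb N_0^3:\ \delta_0\le r_0,\ \delta_1+\delta_2\le r_e\}.$$
The function $e$ is $C^{r_e+3}$. The curve $F$ is nonempty, compact and connected, and neither $\nabla e$ nor the curvature vanishes on it. We write $X\lesssim Y$ or $X=O(Y)$ for $|X|\le\mathrm{const}\,Y$. Constants depend only on the fixed data of this section and on the number $\varepsilon$ of Theorem I.8.

Let $\pi_F$ be a projection on $F$. As in [FKTl], $M$ is taken large. We need only that $M\ge2$ and that $(e,\pi_F)$ is a $C^2$ diffeomorphism from $\{|e|\le2/M\}$ onto $[-2/M,2/M]\times F$. There we use the coordinates
$$\xi=(k_0,e(\mathbf k)),\qquad \theta=\pi_F(\mathbf k),\qquad \frac{d^3k}{(2\pi)^3}=J(k)\,d\xi\,d\theta, \tag{I.1}$$
where $d\theta$ is arc length and $J$ is $C^1$. We identify $\theta$ with $(0,\theta)$, so that $|k-\theta|\lesssim|\xi|$.

**Definition I.2** Let $j\ge2$.

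i) Set $\nu^{(\ge j)}(k)=\varphi(M^{2j-1}|\xi|^2)$ and $\nu^{(j)}=\nu^{(\ge j)}-\nu^{(\ge j+1)}$. Their supports are the $j$th *neighbourhood* and the $j$th *shell*. The support of $\varphi(M^{2j-2}|\xi|^2)$ is the $j$th *extended neighbourhood*.

ii) The *sectorization* $\Sigma_j$ is given by a cover of $F$ by arcs of length $\mathfrak l_j$. Each arc meets exactly two others, with overlaps of length between $\mathfrak l_j/16$ and $\mathfrak l_j/8$. For $s\in\Sigma_j$, let $k_s$ be the midpoint of the arc. Let $\tilde s$ be the part of the extended neighbourhood that projects into the arc.

iii) The functions $\chi_s$, $s\in\Sigma_j$, are supported in $\tilde s$, add up to one on the $j$th neighbourhood, and obey
$$\|x^\delta\hat\chi_s(x)\|_{L^1}\lesssim M^{j|\delta|}\qquad(\delta\in\Delta). \tag{I.2}$$

The $\chi_s$ are part of the data of the theorem. They are constructed in [FKTo3, Lemma XII.3].

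By convexity, a disc of radius $R$ contains a length $O(R)$ of $F$. If $R\ge\mathfrak l_j$, it meets the spatial projections of $O(R/\mathfrak l_j)$ of the sets $\tilde s$.

### Particle–Hole Ladders

**Definition I.3** A *leg* of scale $j$ carries a spin and either a momentum $k_\mu\in\mathbb R^3$ or a pair $(x_\mu,s_\mu)\in\mathbb R^3\times\Sigma_j$. Thus a function $f$ of four legs has sixteen components. To leg $\mu$ we attach the phase $e^{\pm\imath\langle k_\mu,x\rangle}$, where $\langle k,x\rangle=-k_0x_0+\mathbf k\cdot\mathbf x$. The sign is $+$ for $\mu=1,4$ and $-$ for $\mu=2,3$.

i) $f$ is *translation invariant* if shifting all positions by $x$ multiplies it by the phases of the momentum legs. Its *total Fourier transform* is obtained by setting one position to zero and integrating the other positions against their phases. This is a function on $H=\{k_1-k_2=k_3-k_4\}$, which we parametrize by
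$$(k_1,k_2,k_3,k_4)=(q+t,\ q,\ q'+t,\ q').$$

ii) A *kernel* is a translation invariant function whose total Fourier transform vanishes unless $k_\mu\in\tilde s_\mu$ for every position leg. The left legs $1,2$ and the right legs $3,4$ may have different scales. If both have scale $j$, the kernel is *of scale $j$*.

iii) A *label* $\kappa=(\kappa_1,\dots,\kappa_4)$ assigns to each leg a spin and either a sector or a momentum. The *centre* $k_{\kappa_\mu}$ is the midpoint of that sector, or that momentum. We denote by $f_\kappa$ the total Fourier transform of the component with these leg types, spins and sectors. It is a function on all of $H$. We set
$$H_\kappa=\{k\in H:\ k_\mu=k_{\kappa_\mu}\text{ for all momentum legs}\}.$$

iv) The *flipped* kernel is $f^{\,\mathrm f}(z_1,z_2,z_3,z_4)=-f(z_1,z_3,z_2,z_4)$.

**Definition I.4** For a function $\mathcal C(p,k)$ and kernels $f,f'$, the kernel $f\bullet\mathcal C\bullet f'$ is given by
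$$(f\bullet\mathcal C\bullet f')_\kappa(q,q',t)=\sum\int\frac{d^3k}{(2\pi)^3}\ f_{\kappa_1\kappa_2\iota_1\iota_2}(q,k,t)\ \mathcal C(k+t,k)\ f'_{\iota_1'\iota_2'\kappa_3\kappa_4}(k,q',t). \tag{I.3}$$
The four internal legs are position legs. The sum runs over their sectors and spins, with $\iota_\mu$ and $\iota'_\mu$ having the same spin. A *ladder* is an iterated product of this kind.

### Norms

The norm $\|\cdot\|_{1,\infty}$ is the integral of the absolute value over all positions but one, maximized over the remaining position. When there are no positions it is the absolute value.

Let $\mathrm D_{\mu;\mu'}$ be multiplication by $x_\mu-x_{\mu'}$. On a momentum leg, $x_\mu$ stands for the derivative in $k_\mu$ to which it corresponds under the Fourier transform.

**Definition I.5** i) Let $f$ be a kernel of scale $j$. For fixed spins, $|f|^{(\delta_l,\delta_c,\delta_r)}$ is the sum over the sixteen components of
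$$\sup\big\|\mathrm D_{1;2}^{\delta_l}\mathrm D_{\mu;\mu'}^{\delta_c}\mathrm D_{3;4}^{\delta_r}f\big\|_{1,\infty}.$$
The supremum is over sectors, momenta, $\mu\in\{1,2\}$ and $\mu'\in\{3,4\}$. The inequality $|f|_{\Sigma_j}\le A\,\mathfrak c_j$ means that
$$\sum_{\rm spins}\ \max_{\delta_l+\delta_c+\delta_r=\delta}|f|^{(\delta_l,\delta_c,\delta_r)}\le A\,\delta!\,M^{j|\delta|}\qquad\text{for all }\delta\in\Delta.$$

ii) A *two-legged kernel* of scale $j$ is a translation invariant function $p((x,s),(x',s'))$ such that
$$\check p_{s,s'}(k)=\int dx\ e^{\imath\langle k,x\rangle}p((0,s),(x,s'))$$
is supported in $\tilde s\cap\tilde s'$. Put $\check p=\sum_{s,s'}\check p_{s,s'}$. The inequality $|p|_{1,\Sigma_j}\le A\,\mathfrak c_j$ means the following. For $\delta\in\Delta$ and either sector fixed, the sum over the other sector of $\|(x-x')^\delta p\|_{1,\infty}$ is at most $A\,\delta!\,M^{j|\delta|}$.

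### The Propagators

Given a function $v$ with $|v(k)|\le\frac12|\imath k_0-e(\mathbf k)|$, put
$$C^{(\ge m)}(k)=\frac{\nu^{(\ge m)}(k)}{\imath k_0-e(\mathbf k)-v(k)},\qquad C^{(m)}=C^{(\ge m)}-C^{(\ge m+1)},$$
$$\mathcal C^{(m)}(p,k)=C^{(m)}(p)\,C^{(\ge m)}(k)+C^{(\ge m+1)}(p)\,C^{(m)}(k),\qquad \mathcal C^{[i,j]}=\sum_{m=i}^j\mathcal C^{(m)}.$$
In each term of $\mathcal C^{(m)}$ we call $C^{(m)}$ the *hard line* and the other factor the *soft line*.

### Resectorization

**Definition I.6** Let $f$ be a kernel whose legs have scales at most $j$. The kernel $f_{\Sigma_j}$ of scale $j$ is obtained by treating each position leg of scale less than $j$ as follows. Sum the total Fourier transform over the old sector, and multiply by $\chi_{s_\mu}(k_\mu)$, where $s_\mu\in\Sigma_j$ is the new sector. The other legs are unchanged.

Resectorization commutes with flipping. Recall that $\sum_{s\in\Sigma_j}\chi_s=1$ on the $j$th neighbourhood, which contains the $(j+1)$st extended neighbourhood. Hence resectorizing in several steps is the same as resectorizing in one, and
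$$f_{\Sigma_j}\bullet\mathcal C^{(j)}\bullet f'_{\Sigma_j}=\big(f\bullet\mathcal C^{(j)}\bullet f'\big)_{\Sigma_j}. \tag{I.4}$$

### Compound Particle–Hole Ladders

**Definition I.7** Let $F^{(i)}$, $i\ge2$, be kernels of scale $i$. Set $\mathcal L^{(2)}=0$ and, for $j\ge2$,
$$W_j=\sum_{i=2}^jF^{(i)}_{\Sigma_j}+\mathcal L^{(j)\,\mathrm f}_{\Sigma_j}+\mathcal L^{(j)}_{\Sigma_j},\qquad
L^{(j+1)}=\sum_{\ell\ge1}\big(W_j\bullet\mathcal C^{(j)}\bullet\big)^\ell\, W_j,\qquad
\mathcal L^{(j+1)}=\mathcal L^{(j)}_{\Sigma_j}+L^{(j+1)}.$$

**Theorem I.8** *Let $\varepsilon>0$. There are constants $\rho_0>0$ and $\mathrm{const}$ with the following property. Let $\rho\le\rho_0$. For $i\ge2$, let $F^{(i)}$ be a kernel and $p^{(i)}$ a two-legged kernel, both of scale $i$, with*
$$|F^{(i)}|_{\Sigma_i}\le\frac{\rho}{M^{\varepsilon i}}\,\mathfrak c_i,\qquad |p^{(i)}|_{1,\Sigma_i}\le\frac{\rho\,\mathfrak l_i}{M^i}\,\mathfrak c_i,\qquad \check p^{(i)}(0,\mathbf k)=0.$$
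*Take $v=\sum_{i\ge2}\check p^{(i)}$. Then the series of Definition I.7 converge and*
$$|\mathcal L^{(j+1)}|_{\Sigma_j}\le\mathrm{const}\ \rho^2\,\mathfrak c_j\qquad\text{for all }j\ge1.$$

**Theorem I.9** *Under the same hypotheses, the component of $\mathcal L^{(j)}$ with four momentum legs converges, as $j\to\infty$, at every $(q,q',t)$ with $t\ne0$. The limit is continuous there. Its restriction to $t_0=0$ and its restriction to $\mathbf t=0$ each extend continuously to $t=0$.*

**Remark I.10** These are Theorems I.20 and I.22 of [FKTl], without the hypothesis of spin independence. Two conventions deserve mention. We read $\mathrm D^\delta_{\mu;\mu'}$ as a power of a difference, as the Leibniz rule [FKTl, Lemma II.21] requires. We orient the propagators as in [FKTl, (III.3)], which is our (I.3).

The only earlier proof that we know is the original one, which takes about a hundred pages. From it we keep three ideas:

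- The recursion is resummed into ladders with rungs $F^{(i)}+L^{(i)\,\mathrm f}$.
- Flipped ladders gain from overlapping loops. This mechanism goes back to [FST].
- A derivative on a rung pays for naive power counting in the adjacent bubbles.

Sectors come from [FMRT], and the expansion of propagators in powers of $v$ is used in [FKTo3]. Everything that we use is proved below.

The simplification comes from staying in momentum space. The $L^1$ norm is the norm of a Banach algebra of functions of the momenta, and the external sectors confine $t$ to a small window. We estimate momentum integrals with the absolute value replaced by the norm of this algebra on the window.

When the Fermi points $\theta$ of the loop momenta are frozen and the rungs are expanded in plane waves, a ladder becomes a product of scalar bubbles. At scale $m$ there are then two cases.

- If $|\mathbf t|\lesssim M^{-m/2}$, the dispersion relation may be linearized at $\theta$. These scales telescope by Lemma I.1. What remains is a smooth function of one linear form in $t$, so its norm does not depend on the scale.
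- Otherwise, only a set of $\theta$'s whose length is exponentially small in $m$ contributes. The same fact gives the gain for flipped ladders.

This replaces the reduction to factorized cutoffs, the position space analysis of the model bubble, the theory of double bubbles and the counting of sector quadruples in [FKTl, §§III, IV and Appendices B, C].

Theorem I.8 is proved at the end of §II, assuming the bubble bound, Theorem II.6. That bound and Theorem I.9 are proved in §III.

## II. Reduction to Scalar Bubbles

From now on the hypotheses of Theorem I.8 hold, $\rho$ is small, and
$$\eta=\min\big\{\varepsilon,\ \tfrac12(\aleph-\tfrac12)\big\}.$$
Every momentum lies in $O(1)$ sets $\tilde s$ of a given scale. Writing $\partial_0=\partial/\partial k_0$, we therefore have
$$\sup|\partial_0\check p^{(i)}|\lesssim\rho\,\mathfrak l_i,\qquad \sup|\partial_0v|\lesssim\rho. \tag{II.1}$$
In particular $|\partial_0v|\le\frac12$ and $|v(k)|\le\frac12|k_0|$.

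### Local Fourier Norms

We use the classical restriction norms of harmonic analysis; see [K].

**Definition II.1** For $S\subset\mathbb R^n$, let $\|u\|_S$ be the infimum of the total variations of the complex measures $\mu$ for which $u(k)=\int e^{\imath k\cdot x}d\mu(x)$ for all $k\in S$.

This norm dominates $\sup_S|u|$, is submultiplicative and increases with $S$. It obeys the triangle inequality for sums and for integrals. If $A$ is an affine map, then $\|u\circ A\|_S\le\|u\|_{A(S)}$. For a real affine function $\phi$,
$$\|e^{\imath\phi}\|_S\le1,\qquad \|e^{\imath\phi}-1\|_S\le\min\{2,\|\phi\|_S\}. \tag{II.2}$$
The last bound follows from $e^{\imath\phi}-1=\imath\phi\int_0^1e^{\imath s\phi}ds$.

**Lemma II.2** *Let $S\subset\mathbb R^3$ be a box with half sides $\lambda=(\lambda_0,\lambda_1,\lambda_2)$, and let $2S$ be its concentric double. There is a function $\psi$, equal to one on $S$ and supported in $2S$, with $\|\psi\|_{\mathbb R^3}\lesssim1$. Furthermore*
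$$\|u\|_S\lesssim\max_{|\beta|\le2}\ \lambda^\beta\sup_{2S}|\partial^\beta u|.$$
*In particular $\|\phi\|_S\lesssim\sup_S|\phi|$ for affine $\phi$.*

**Proof:** By an affine change of variables we may assume that $S=[-1,1]^3$. Take any smooth cutoff $\psi$. By Cauchy–Schwarz and Plancherel, the $L^1$ norm of the Fourier transform of $\psi u$ is bounded by a constant times the $H^2(\mathbb R^3)$ norm of $\psi u$. ∎

Let $B_j=\{|t_0|\le M^{-j},\ |t_1|,|t_2|\le\mathfrak l_j\}$. Fix a constant $a\ge2M$ such that $\tilde s\subset k_s+aB_j$ for all $j\ge2$ and $s\in\Sigma_j$.

**Definition II.3** i) The *window* of scale $j$ with centre $\tau=(\tau_0,\boldsymbol\tau)$ is $D=\tau+4aB_j$.

ii) Let $\partial^\alpha$ run over the operators $\partial_q^{\delta_l}\partial_t^{\delta_c}\partial_{q'}^{\delta_r}$ with $\delta_l+\delta_c+\delta_r\in\Delta$, and let $|\alpha|$ be the order. For a kernel of scale $j$, set
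$$\|f\|_{j,\kappa}=\max_\alpha M^{-j|\alpha|}\|\partial^\alpha f_\kappa\|_{H_\kappa},\qquad \|f\|_j=\sup_\kappa\|f\|_{j,\kappa}.$$

**Lemma II.4** *In parts i)–iii), $f$ is a kernel of scale $j$.*

*i) $\|f\|_j$ is comparable to the smallest $A$ with $|f|_{\Sigma_j}\le A\,\mathfrak c_j$.*

*ii) $\|f^{\,\mathrm f}\|_{j,\kappa}\lesssim\|f\|_{j,(\kappa_1,\kappa_3,\kappa_2,\kappa_4)}$.*

*iii) On $H_\kappa$ we have $f_\kappa=\int e^{\imath(q,q',t)\cdot X}d\mu(X)$, with $\int(1+M^{-j}|X|)\,d|\mu|\lesssim\|f\|_{j,\kappa}$.*

*iv) Let the legs of $f$ have scales at most $j$. Let $\kappa$ be a label of scale $j$, and let $D$ be the window of scale $j$ with centre $k_{\kappa_1}-k_{\kappa_2}$. Then*
$$\|f_{\Sigma_j}\|_{j,\kappa}\lesssim\max_{\kappa'}\ \max_\alpha\ M^{-j|\alpha|}\,\|\partial^\alpha f_{\kappa'}\|_{H_{\kappa'}\cap\{t\in D\}}.$$
*Here $\kappa'$ runs over the labels of $f$ that arise from $\kappa$ on replacing each sector $s$ by a sector $s'$ with $\tilde s'\cap\tilde s\ne\emptyset$. In particular $\|f_{\Sigma_j}\|_j\lesssim\|f\|_i$ if $f$ has scale $i\le j$.*

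**Proof:** i) The momenta of all position legs but one are affine coordinates on $H_\kappa$. In these coordinates, $f_\kappa$ is the Fourier transform of $f$ with the remaining position set to zero. By uniqueness of the Fourier transform, $\|f_\kappa\|_{H_\kappa}$ is the $\|\cdot\|_{1,\infty}$ norm at the label $\kappa$. No singular measures arise, since $f_\kappa$ has compact support in $H_\kappa$.

Up to a factor of modulus one in each component, the operators $\mathrm D_{1;2}$, $\mathrm D_{3;4}$, $\mathrm D_{1;3}$ become $\partial_q$, $\partial_{q'}$, $\partial_t$. The other $\mathrm D_{\mu;\mu'}$ are sums and differences of these three.

ii) Flipping is the linear substitution $(q,q',t)\mapsto(q'+t,\,q',\,q-q')$. It acts in the same way on the three components, so it preserves $\delta_l+\delta_c+\delta_r$.

iii) By orthogonal projection, any representing measure may be moved to the linear space parallel to $H_\kappa$ without increasing its total variation. There it is unique. Derivatives along $H_\kappa$ multiply it by the components of $\imath X$.

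iv) The function $(f_{\Sigma_j})_\kappa$ is a product of at most four $\chi_s$'s times a sum of $O(1)$ functions $f_{\kappa'}$. On $H_\kappa=H_{\kappa'}$, it and its derivatives vanish unless $t\in k_{\kappa_1}-k_{\kappa_2}+2aB_j$. So, after differentiating, we may multiply by the cutoff $\psi(t)$ of Lemma II.2 for this box. Now use Leibniz's rule, (I.2) and
$$\|\psi(t)u\|_{H_\kappa}\le\|\psi\|_{\mathbb R^3}\,\|u\|_{H_\kappa\cap\{t\in D\}}.\qquad∎$$

### The Bubble Bound

We always route $t$ through the hard line. A shift of the loop momentum in the second term of $\mathcal C^{(m)}$ gives
$$\int dk\ u(k)\,\mathcal C^{(m)}(k+t,k)=\sum_{\sigma=0,1}\int dk\ u(k-\sigma t)\ C^{(m)}\big(k+(-1)^\sigma t\big)\ C^{(\ge m+\sigma)}(k). \tag{II.3}$$

**Definition II.5** For $\theta\in F$ and $x,t\in\mathbb R^3$, the *scalar bubbles* are
$$b_\theta^{m,\sigma,\delta}(x,t)=\int d\xi\ J(k)\ e^{\imath(k-\sigma t)\cdot x}\ \partial_t^\delta\Big[C^{(m)}\big(k+(-1)^\sigma t\big)\Big]\ C^{(\ge m+\sigma)}(k),\qquad b^m_\theta=\sum_{\sigma=0,1}b_\theta^{m,\sigma,0}.$$
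Here $k$ is the point with coordinates $(\xi,\theta)$.

**Theorem II.6 (Bubble Bound)** *Let $D$ be a window of scale $j$ with centre $\tau$.*

*a) For $2\le m\le j$ there is a set $S_m\subset F$ such that, for all $\theta,x,\sigma$ and all $\delta\in\Delta$,*
$$\|b^{m,\sigma,\delta}_\theta(x,\cdot)\|_D\lesssim M^{m|\delta|}\,\mathbf 1_{S_m}(\theta).$$
*Its length obeys $|S_m|\lesssim(\mathfrak l_m/|\boldsymbol\tau|)^{1/2}$. In particular $|S_m|\lesssim M^{-\eta m}$ if $|\boldsymbol\tau|>M^{-m/2}$.*

*b) For $2\le i\le j$ there is a function $h_i\ge0$ on $F$, with $\int h_i\,d\theta\lesssim M^{-\eta i}$, such that, for all $\theta$ and $x$,*
$$\Big\|\sum_{m=i}^jb_\theta^m(x,\cdot)\Big\|_D\lesssim\log(2+|x|)+h_i(\theta).$$

The proof is in §III.

### Bounds on Ladders

For $\mathbf u\in\mathbb R^2$, set
$$N_i(\mathbf u)=M^{-\eta i}+\big(1+M^{i/2}|\mathbf u|\big)^{-2}.$$
This weight changes by a bounded factor when $i$ changes by one or when $\mathbf u$ moves by $O(\mathfrak l_i)$. Since a disc of radius $R$ contains a length $O(R)$ of $F$,
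$$N_i\le2,\qquad \sup_{\mathbf u}\int_FN_i(\mathbf u-\theta)\,d\theta\lesssim M^{-\eta i}. \tag{II.4}$$
We write $i\vee i'=\max\{i,i'\}$.

**Proposition II.7**

*a) For kernels $K_0,K_1$ of scale $j$,*
$$\|K_0\bullet\mathcal C^{(j)}\bullet K_1\|_{j,\kappa}\lesssim\|K_0\|_j\,\|K_1\|_j\ N_j(\mathbf k_{\kappa_1}-\mathbf k_{\kappa_2}).$$

*b) Let $\ell\ge1$ and $2\le i_0,\dots,i_\ell\le j$. Let $K_n$ be a kernel of scale $i_n$ with*
$$\|K_n\|_{i_n,\kappa}\le A\,N_{i_n}(\mathbf k_{\kappa_1}-\mathbf k_{\kappa_3})\qquad\text{for all }\kappa. \tag{II.5}$$
*Then the ladder*
$$\Lambda=K_0\bullet\mathcal C^{[i_0\vee i_1,j]}\bullet K_1\bullet\cdots\bullet\mathcal C^{[i_{\ell-1}\vee i_\ell,j]}\bullet K_\ell \tag{II.6}$$
*obeys*
$$\|\Lambda_{\Sigma_j}\|_j\le\prod_{n=0}^\ell\big(\mathrm{const}\ A\ i_n^2\ M^{-\eta i_n/2}\big).$$

**Proof:** The product in part a) is (II.6) with $\ell=1$ and $i_0=i_1=j$, so we begin both parts together. By Lemma II.4.iv, it suffices to bound $M^{-j|\alpha|}\|\partial^\alpha\Lambda_\kappa\|_{H_\kappa\cap\{t\in D\}}$, where $\kappa$ is a label of $\Lambda$ and $D$ is a window of scale $j$. Let $\tau$ be the centre of $D$.

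*Step 1 (Factorization).* Number the bubbles so that bubble $n$ joins $K_{n-1}$ and $K_n$. Apply (II.3) to it, with loop momentum $k_n$, scale $m_n$ and routing $\sigma_n$. Let $(\xi_n,\theta_n)$ be the coordinates of $k_n$. The rung $K_n$ is then evaluated at $(q_n,q_{n+1},t)$, where
$$q_0=q,\qquad q_n=k_n-\sigma_nt\quad(1\le n\le\ell),\qquad q_{\ell+1}=q'.$$

The soft lines do not depend on $(q,q',t)$. Leibniz's rule therefore distributes the $|\alpha|$ derivatives among the rungs and the hard lines, in at most $(2\ell+1)^{|\alpha|}\le\mathrm{const}^\ell$ ways. Fix one way, the same for all $m_n$ and $\sigma_n$. Say that rung $n$ receives $d_n$ derivatives and hard line $n$ receives $\partial_t^{\delta_n}$.

Call bubble $n$ *bare* if $\delta_n=0$ and $d_{n-1}=d_n=0$. At the cost of a factor $2^\ell$, fix $\sigma_n$ for every bubble that is not bare. A differentiated rung has no bare neighbour. So it is now a fixed linear combination, with bounded coefficients, of derivatives of $K_n$ of order $d_n$.

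Next fix $\theta_1,\dots,\theta_\ell$. A leg attached to bubble $n$ carries the momentum $k_n$ or $k_n\pm t$. If the leg has scale $i$, then $i\le m_n\le j$. So, for $t\in D$, only sectors whose centres lie within $O(\mathfrak l_i)$ of
$$\{\theta_n,\ \theta_n+\boldsymbol\tau,\ \theta_n-\boldsymbol\tau\} \tag{II.7}$$
contribute. This leaves $\mathrm{const}^\ell$ choices of internal sectors and spins. Fix one, and let $A_n$ be the norm $\|K_n\|_{i_n,\kappa^{(n)}}$ at the resulting label $\kappa^{(n)}$ of rung $n$.

On $H_{\kappa^{(n)}}$, write rung $n$, with its derivatives, as
$$\int e^{\imath(q_n\cdot x_n+q_{n+1}\cdot y_n+t\cdot z_n)}\,d\mu_n(X_n),\qquad X_n=(x_n,y_n,z_n).$$
For $(q,q',t)\in H_\kappa$ this holds at all values of the loop momenta, because internal legs are position legs. Note that $\log^2(2+|X|)\lesssim i^2(1+M^{-i}|X|)$. By Definition II.3 and Lemma II.4.iii, we can thus arrange that
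$$\int d|\mu_n|\lesssim M^{i_nd_n}A_n,\qquad\text{and}\qquad\int\log^2(2+|X_n|)\,d|\mu_n|\lesssim i_n^2A_n\quad\text{if }d_n=0. \tag{II.8}$$

The integrals over the $\xi_n$ now factor. The term under consideration equals
$$\int\prod_{n=0}^\ell d\mu_n(X_n)\ \ e^{\imath(q\cdot x_0+q'\cdot y_\ell+t\cdot\sum_n z_n)}\ \prod_{n=1}^\ell P_n(y_{n-1}+x_n,\,t). \tag{II.9}$$
Here $P_n=\sum_mb^m_{\theta_n}$ for a bare bubble and $P_n=\sum_mb_{\theta_n}^{m,\sigma_n,\delta_n}$ otherwise. Both sums run over $i_{n-1}\vee i_n\le m\le j$. The exponential has norm at most one. Hence the norm of (II.9) on $H_\kappa\cap\{t\in D\}$ is at most $\int\prod d|\mu_n|\ \prod\|P_n\|_D$.

*Step 2 (Proof of part a).* Only $m=j$ occurs. By Theorem II.6a and (II.8), the norm of (II.9) is $O\big(M^{j|\alpha|}A_0A_1\mathbf 1_{S_j}(\theta_1)\big)$. Integrate over $\theta_1$. We have $|S_j|\lesssim N_j(\boldsymbol\tau)$, because $N_j(\boldsymbol\tau)\ge\frac14$ when $|\boldsymbol\tau|\le M^{-j/2}$. The centre prescribed by Lemma II.4.iv has $\boldsymbol\tau=\mathbf k_{\kappa_1}-\mathbf k_{\kappa_2}$, for the label $\kappa$ in the statement. This proves part a).

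*Step 3 (The scale sums in part b).* Put $\beta_n=1+h_{i_{n-1}\vee i_n}$. By Theorem II.6,
$$\|P_n\|_D\lesssim\begin{cases}
\log(2+|X_{n-1}|)\,\log(2+|X_n|)\ \beta_n(\theta_n)&\text{if bubble $n$ is bare,}\\
M^{j|\delta_n|}&\text{if }\delta_n\ne0,\\
j-(i_{n-1}\vee i_n)+1&\text{otherwise.}\end{cases}$$
The logarithms belong to undifferentiated rungs, at most two to each, and are absorbed by (II.8).

In the third case the bubble has a differentiated neighbour, to which we charge it. A rung is charged at most twice, and
$$M^{id}(j-i+1)^2\lesssim M^{jd}\qquad\text{for }d\ge1,\ i\le j.$$
Since $\sum d_n+\sum|\delta_n|=|\alpha|$, the norm of (II.9) is at most
$$\mathrm{const}^\ell\ M^{j|\alpha|}\ \prod_{n=0}^\ell i_n^2A_n\ \prod_{n=1}^\ell\beta_n(\theta_n).$$

*Step 4 (The integrals over the Fermi curve).* Put $\theta_0=\mathbf k_{\kappa_1}$ and $\theta_{\ell+1}=\mathbf k_{\kappa_3}$. By (II.5) and (II.7),
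$$A_n\lesssim A\,\tilde N_n(\theta_n-\theta_{n+1}),\qquad \tilde N_n(\mathbf u)=\sum_{r=-2}^2N_{i_n}(\mathbf u+r\boldsymbol\tau).$$
It remains to bound
$$I=\int\prod_{n=0}^\ell\tilde N_n(\theta_n-\theta_{n+1})\ \prod_{n=1}^\ell\beta_n(\theta_n)\,d\theta_n.$$
The function $\tilde N_n$ is even and at most $10$. By (II.4) and Theorem II.6b,
$$\sup_{\mathbf u}\int\tilde N_n(\mathbf u-\theta)\,\beta(\theta)\,d\theta\lesssim M^{-\eta i_n}\qquad\text{for }\beta=\beta_n\text{ or }\beta_{n+1}.$$

Bound $\tilde N_\ell$ by $10$ and integrate over $\theta_\ell,\dots,\theta_1$ in turn. This gives $I\le\mathrm{const}^\ell\prod_{n<\ell}M^{-\eta i_n}$. Starting from the other end gives $I\le\mathrm{const}^\ell\prod_{n>0}M^{-\eta i_n}$. The geometric mean of the two bounds is at most $\mathrm{const}^\ell\prod_{n=0}^\ell M^{-\eta i_n/2}$. ∎

### Resummation of Compound Ladders

**Proof of Theorem I.8** (assuming Theorem II.6): Set $L^{(2)}=0$ and
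$$K^{(i)}=F^{(i)}+L^{(i)\,\mathrm f}_{\Sigma_i}.$$
Let $\Lambda^j_{i_0\cdots i_\ell}$ be the ladder (II.6) with rungs $K_n=K^{(i_n)}$. We show by induction on $j$ that
$$\mathcal L^{(j+1)}=\sum_{\ell\ge1}\ \sum_{i_0,\dots,i_\ell=2}^j\big(\Lambda^j_{i_0\cdots i_\ell}\big)_{\Sigma_j},\qquad
\sum_{\ell\ge1}\ \sum_{i_0,\dots,i_\ell=2}^j\big\|\big(\Lambda^j_{i_0\cdots i_\ell}\big)_{\Sigma_j}\big\|_j\le C_*\rho^2. \tag{II.10}$$
By Lemma II.4.i this proves the theorem. We require $C_*\rho_0\le1$, so that no constant below depends on $C_*$. For $j=1$ the sums are empty. Let $j\ge2$, and assume (II.10) at all earlier steps.

*The bound.* For $2\le m\le j$, the induction hypothesis and Lemma II.4 give $\|W_m\|_m\lesssim\rho$. By repeated use of Proposition II.7a, the series for $L^{(m+1)}$ converges and
$$\|L^{(m+1)}\|_{m,\kappa}\lesssim\rho^2\,N_m(\mathbf k_{\kappa_1}-\mathbf k_{\kappa_2}).$$
Flipping exchanges $\kappa_2$ and $\kappa_3$. Resectorizing to scale $m+1$ moves the centres by $O(\mathfrak l_m)$. Also $\|F^{(i)}\|_i\lesssim\rho M^{-\eta i}$. By Lemma II.4.ii and iv, every $K^{(i)}$ with $i\le j$ therefore obeys (II.5) with $A=\mathrm{const}\,\rho$.

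By Proposition II.7b, the sum of norms in (II.10) is at most
$$\sum_{\ell\ge1}\Big(\mathrm{const}\ \rho\sum_{i\ge2}i^2M^{-\eta i/2}\Big)^{\ell+1}\le C_*\rho^2.$$
This fixes $C_*$.

*The identity.* On the right hand side of (II.10), insert $\mathcal C^{[i,j]}=\mathcal C^{[i,j-1]}+\mathcal C^{(j)}$ in every bubble, with $\mathcal C^{[j,j-1]}=0$. The terms containing no $\mathcal C^{(j)}$ add up to $\mathcal L^{(j)}_{\Sigma_j}$.

Cut each remaining term at all its factors $\mathcal C^{(j)}$, using (I.4). Each piece is either one rung $K^{(i)}$ with $i\le j$ or a ladder $\Lambda^{j-1}$, and the pieces vary independently. Since $\mathcal L^{(j)}_{\Sigma_j}=\sum_{i\le j}L^{(i)}_{\Sigma_j}$, the sum of all possible pieces is
$$\sum_{i=2}^jK^{(i)}_{\Sigma_j}+\mathcal L^{(j)}_{\Sigma_j}=W_j.$$
So the remaining terms add up to $L^{(j+1)}$.

For a fixed number of rungs this is an identity between finite sums. The one-rung part $W_j-\mathcal L^{(j)}_{\Sigma_j}$ of $W_j$ has norm $O(\rho)$, and the norms of the ladders in $\mathcal L^{(j)}_{\Sigma_j}$ have sum $O(\rho)$. By Proposition II.7a, the series for $L^{(j+1)}$ may therefore be ordered by the number of rungs. This completes the induction. ∎

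## III. Bubbles

For $\theta\in F$, write $c_\theta$, $g_\theta$, $\gamma_\theta$ for the model functions of Lemma I.1 with $w=\imath-\partial_0v(\theta)$. Set
$$t_\theta=\big(t_0,\ \nabla e(\theta)\cdot\mathbf t\big)\in\mathbb R^2,\qquad T_{m,\lambda}=\{|t_0|\le9aM^{-m},\ |t_1|,|t_2|\le9a\lambda\}.$$
Let $0<\lambda\le M^{-m/2}$, and let $k$ be a point of the $m$th neighbourhood with coordinates $(\xi,\theta)$. Lemma A.2 provides the following bounds, for $m'\ge m$ and $\delta\in\Delta$:
$$|C^{(\ge m')}(k)|\lesssim|\xi|^{-1},\qquad |C^{(\ge m')}(k)-c_\theta^{(\ge m')}(\xi)|\lesssim M^{-m/4}|\xi|^{-1}, \tag{III.1}$$
$$\|\partial^\delta C^{(m)}(k+t)\|_{T_{m,\lambda}}\lesssim M^{m(1+|\delta|)}, \tag{III.2}$$
$$\|C^{(m)}(k+t)-c^{(m)}_\theta(\xi+t_\theta)\|_{T_{m,\lambda}}\lesssim M^m\big(M^m\lambda^2+M^{-m/4}\big). \tag{III.3}$$
All local norms in this section refer to the variable $t$. The integral of $|\xi|^{-1}d\xi$ over the support of a soft line is $O(M^{-m})$.

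### Power Counting

**Proof of Theorem II.6a:** Fix $k$ in the $m$th neighbourhood, and write $\pm$ for $(-1)^\sigma$. If $k\pm D$ misses the $m$th shell, the hard line and its derivatives vanish on $D$. Otherwise $k\pm D$ contains a point $k'$ of the shell, and
$$k\pm D\subset k'+8aB_j\subset k'+T_{m,M^{-m/2}}.$$
By (III.2), the differentiated hard line has norm $O(M^{m(1+|\delta|)})$ on $D$. The plane wave has norm at most one, and the integral of the soft line is $O(M^{-m})$. This gives the bound $O(M^{m|\delta|})$.

The existence of $k'$ forces
$$|\tau_0|\le5aM^{-m},\qquad \operatorname{dist}(\theta\pm\boldsymbol\tau,F)\le\mathrm{const}\ \mathfrak l_m. \tag{III.4}$$
Let $S_m$ be the set of $\theta$ that satisfy the second condition for at least one sign. Lemma B.1 gives $|S_m|\lesssim(\mathfrak l_m/|\boldsymbol\tau|)^{1/2}$. If $|\boldsymbol\tau|>M^{-m/2}$, then $\mathfrak l_m/|\boldsymbol\tau|\le M^{-2\eta m}$. ∎

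### Small Transfer Momentum

**Lemma III.1** *For $m\ge2$ and $0<\lambda\le M^{-m/2}$,*
$$\big\|b_\theta^m(x,t)-J(\theta)\,e^{\imath\theta\cdot x}\,\gamma_\theta(M^mt_\theta)\big\|_{T_{m,\lambda}}\lesssim M^m\lambda^2+M^{-m/4}+\min\{1,M^{-m/2}|x|\}.$$

**Proof:** The four factors in Definition II.5 have norms $O(1)$, $O(1)$, $O(M^m)$ and $O(|\xi|^{-1})$. Replace them, one at a time, by
$$J(\theta),\qquad e^{\imath\theta\cdot x},\qquad c_\theta^{(m)}\big(\xi+(-1)^\sigma t_\theta\big),\qquad c_\theta^{(\ge m+\sigma)}(\xi).$$
The first error is $O(M^{-m})$. The second is $O(\min\{1,M^{-m/2}|x|\})$, by (II.2) and Lemma II.2. The other two are bounded in (III.3) and (III.1). Integrating these errors over $\xi$ gives the stated bound.

After the replacements, sum over $\sigma$ and rescale $\xi$ by $M^m$. The result is $J(\theta)e^{\imath\theta\cdot x}\gamma_\theta(M^mt_\theta)$. ∎

**Proof of Theorem II.6b:** Let $h_i=\sum\mathbf 1_{S_m}$, summed over those $m\in[i,j]$ for which $|\boldsymbol\tau|>M^{-m/2}$. By part a), these scales contribute $O(h_i(\theta))$, and $\int h_i\,d\theta\lesssim M^{-\eta i}$. By (III.4), scales with $|\tau_0|>5aM^{-m}$ contribute nothing.

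The remaining scales are those with $|\boldsymbol\tau|\le M^{-m/2}$ and $|\tau_0|\le5aM^{-m}$. If there are any, they form an interval $[i,\bar\jmath\,]$. Put $\lambda=M^{-\bar\jmath/2}$. Then $D\subset T_{\bar\jmath,\lambda}\subset T_{m,\lambda}$ for $m\le\bar\jmath$, so Lemma III.1 applies with $M^m\lambda^2=M^{m-\bar\jmath}$.

Write $\gamma_\theta$ as a Fourier integral. Since $\|t_0\|_D\lesssim M^{-\bar\jmath}$, (II.2) gives
$$\big\|\gamma_\theta(M^mt_\theta)-\gamma_\theta\big(0,M^m\nabla e(\theta)\cdot\mathbf t\big)\big\|_D\lesssim M^{m-\bar\jmath}.$$
All the errors together are bounded by a constant times
$$\sum_{m=i}^{\bar\jmath}\Big(M^{m-\bar\jmath}+M^{-m/4}+\min\{1,M^{-m/2}|x|\}\Big)\lesssim\log(2+|x|).$$

Let $G\in C_0^\infty(\mathbb R)$ be the extension of $s\mapsto g_\theta(0,s)$. By Lemma I.1, the main terms telescope:
$$\sum_{m=i}^{\bar\jmath}\gamma_\theta\big(0,M^m\nabla e(\theta)\cdot\mathbf t\big)=G\big(M^i\nabla e(\theta)\cdot\mathbf t\big)-G\big(M^{\bar\jmath+1}\nabla e(\theta)\cdot\mathbf t\big).$$
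Each term on the right is $G$ composed with a linear map. Its norm is therefore at most $\|G\|_{\mathbb R}\lesssim1$. ∎

### The Infrared Limit

**Proof of Theorem I.9:** The bound of Proposition II.7b is independent of $j$ and summable. By (II.10), it suffices to treat one ladder $\Lambda^j_{i_0\cdots i_\ell}$ with one choice of internal sectors and spins.

Expand the rungs in plane waves in the loop momenta. The resulting measures depend on $(q,q',t)$. They are Lipschitz functions of these variables in the norm $\int(1+|X|)\,d|\mu|$, because $\|K^{(i)}\|_i$ controls second derivatives. The ladder is the integral, against these measures, of a product of functions
$$\sum_{m=i}^jB^m(x,t),\qquad B^m(x,t)=\int d\theta\ b_\theta^m(x,t).$$
By Theorem II.6b with $\tau=t$, these sums are $O(\log(2+|x|))$. By dominated convergence, it suffices to prove the assertions for $\sum_{m\ge i}B^m(x,t)$ at a fixed $x$.

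Each $B^m$ is continuous in $t$ and vanishes for $|t_0|>aM^{-m}$. By Theorem II.6a,
$$|B^m(x,t)|\lesssim(\mathfrak l_m/|\mathbf t|)^{1/2}. \tag{III.5}$$
So the series converges locally uniformly on $t\ne0$.

To treat $t\to0$, we compare $B^m$ with
$$\Gamma^m(x,t)=\int d\theta\ J(\theta)\,e^{\imath\theta\cdot x}\,\gamma_\theta(M^mt_\theta).$$
This also vanishes for $|t_0|>aM^{-m}$. Its integrand vanishes unless $|\nabla e(\theta)\cdot\mathbf t|\le aM^{-m}$. As the curvature is bounded below, $|\Gamma^m|\lesssim M^{-m}/|\mathbf t|$.

Put $\lambda=M^{-(1/2+\eta)m}$. When $|\mathbf t|\le\lambda$, use Lemma III.1. When $|\mathbf t|>\lambda$, use (III.5) and the bound on $\Gamma^m$. We obtain
$$|B^m(x,t)-\Gamma^m(x,t)|\lesssim(1+|x|)\,M^{-\eta m/2}\qquad\text{for all }t.$$
Thus $\sum_m(B^m-\Gamma^m)$ is continuous in $t$ on all of $\mathbb R^3$.

Finally, let $t\ne0$ lie in one of the subspaces $t_0=0$ and $\mathbf t=0$. Then $t_\theta$ lies on a fixed coordinate axis and is nonzero for almost every $\theta$. By Lemma I.1 and dominated convergence,
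$$\sum_{m\ge i}\Gamma^m(x,t)=\int d\theta\ J(\theta)\,e^{\imath\theta\cdot x}\,g_\theta(M^it_\theta).$$
By Lemma I.1.ii, this extends continuously to $t=0$ within the subspace. ∎

## Appendix A: Bounds on Propagators

Put $v_m=\sum_{i=2}^{m+1}\check p^{(i)}$. On the $m$th shell $|\xi|\ge M^{-m-1/2}$, while $\check p^{(i)}$ vanishes for $|\xi|\ge\sqrt2M^{1-i}$. So $v$ may be replaced by $v_m$ in $C^{(m)}$.

**Lemma A.1** *Let $Q$ be a box centred at $\theta\in F$, with half sides $O(M^{-m})$, $O(M^{-m/2})$, $O(M^{-m/2})$. Then*
$$\|\partial^\delta v_m\|_Q\lesssim\rho\,M^{m(|\delta|-1)}\qquad(0\ne\delta\in\Delta),$$
$$\|v_m(k)-k_0\,\partial_0v(\theta)\|_Q\lesssim\rho\,M^{-5m/4},$$
$$|v(k)-k_0\,\partial_0v(\theta)|\lesssim\rho\,M^{-m/4}|k_0|\qquad(k\in Q).$$

**Proof:** Let $i\le m+1$. Only $O(M^{-i/2}/\mathfrak l_i)$ sets $\tilde s$ of scale $i$ meet $2Q$. Summing over these, we find that on $2Q$
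$$\check p^{(i)}(k)=\int e^{\imath k\cdot x}d\mu_i(x),\qquad \int|x^\delta|\,d|\mu_i|\lesssim\rho\,M^{-i/2}M^{i(|\delta|-1)}\quad(\delta\in\Delta).$$
Summation over $i$ gives the first bound.

Since $\check p^{(i)}(0,\mathbf k)=0$, we have $\check p^{(i)}(k)-k_0\,\partial_0\check p^{(i)}(\theta)=k_0\,\omega_i(k)$, where
$$\omega_i(k)=\int_0^1ds\ \big[\partial_0\check p^{(i)}(sk_0,\mathbf k)-\partial_0\check p^{(i)}(\theta)\big].$$
For $i\le m+1$, (II.2) and Lemma II.2 give
$$\|\omega_i\|_Q\lesssim\int|x_0|\min\{1,M^{-m/2}|x|\}\,d|\mu_i|\lesssim\rho\,M^{-i/2}\min\{1,M^{i-m/2}\}.$$
The sum of these bounds is $O(\rho M^{-m/4})$.

For $i>m+1$, both $\sup|\omega_i|$ and $|\partial_0\check p^{(i)}(\theta)|$ are $O(\rho\,\mathfrak l_i)$, by (II.1). Their sum is $O(\rho\,\mathfrak l_m)$. As $\|k_0\|_Q\lesssim M^{-m}$, the last two bounds follow. ∎

**Lemma A.2** *The bounds (III.1)–(III.3) hold when $\rho$ is small enough.*

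**Proof:** The functions $C^{(\ge m')}(k)$ and $c^{(\ge m')}_\theta(\xi)$ have the same numerator. Their denominators have modulus at least $\frac12|\xi|$ and differ by $v(k)-k_0\,\partial_0v(\theta)$. So (III.1) follows from Lemma A.1.

For the hard line, write $T=T_{m,\lambda}$ and $\epsilon=M^m\lambda^2+M^{-m/4}\le2$. Define the following functions of $t$:
$$\Xi=M^m\big(k_0+t_0,\ e(\mathbf k+\mathbf t)\big),\qquad Z=M^mv_m(k+t),$$
$$\Xi'=M^m(\xi+t_\theta),\qquad Z'=M^m(k_0+t_0)\,\partial_0v(\theta).$$
By (II.1) and Lemma A.1,
$$\|Z'\|_T\lesssim\rho,\qquad \|Z-Z'\|_T\lesssim\rho\,\epsilon,\qquad \|\partial^\delta Z\|_T\lesssim\rho\,M^{m|\delta|}\quad(\delta\in\Delta). \tag{A.1}$$
Expanding the denominators gives
$$C^{(m)}(k+t)=M^m\sum_{n\ge0}Z^nu_n(\Xi),\qquad c^{(m)}_\theta(\xi+t_\theta)=M^m\sum_{n\ge0}Z'^{\,n}u_n(\Xi'), \tag{A.2}$$
where
$$u_n(\zeta)=\frac{\varphi(|\zeta|^2/M)-\varphi(M|\zeta|^2)}{(\imath\zeta_0-\zeta_1)^{n+1}}.$$
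The $u_n$ are smooth and supported in a fixed annulus. Hence any fixed moment of $|\hat u_n|$ is at most $\mathrm{const}^{n+1}$.

The function $\Xi'$ is real and affine, and $\Xi-\Xi'=(0,R)$ with
$$R=M^m\big[e(\mathbf k+\mathbf t)-e(\mathbf k)-\nabla e(\theta)\cdot\mathbf t\big].$$
Since $|\mathbf k-\theta|\lesssim M^{-m}$, Taylor's theorem gives
$$\lambda^{|\beta|}|\partial^\beta R|\lesssim M^m\lambda^2+\lambda\le\epsilon\qquad\text{on }2T,\text{ for }|\beta|\le2.$$
By Lemma II.2, for $y=(y_0,y_1)\in\mathbb R^2$,
$$\|e^{\imath y\cdot\Xi}-e^{\imath y\cdot\Xi'}\|_T\le\|e^{\imath y_1R}-1\|_T\lesssim\epsilon\,(1+|y|^2).$$
Integrating against $\hat u_n(y)$ and $y^\beta\hat u_n(y)$, we get
$$\|u_n(\Xi)-u_n(\Xi')\|_T\le\mathrm{const}^{n+1}\epsilon,\qquad \|(\partial^\beta u_n)(\Xi)\|_T\le\mathrm{const}^{n+1}\quad(|\beta|\le r_0+r_e). \tag{A.3}$$
By (A.1) and (A.3), the $n$th terms of the two sums in (A.2) differ in norm by $O\big((n+1)(\mathrm{const}\,\rho)^n\epsilon\big)$. This proves (III.3).

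Since $e\in C^{r_e+2}$, Lemma II.2 also gives $\|\partial^\delta\Xi\|_T\lesssim M^m$ for $0\ne\delta\in\Delta$. The chain rule, (A.1) and (A.3) now yield
$$\big\|\partial^\delta\big[Z^nu_n(\Xi)\big]\big\|_T\lesssim(n+1)^{|\delta|}\,(\mathrm{const}\,\rho)^n\,M^{m|\delta|}\qquad(\delta\in\Delta).$$
Summation over $n$ proves (III.2). ∎

## Appendix B: Translates of the Fermi Curve

Sharper estimates of the following kind are in [FKTl, Appendix C]. Any positive power would serve our purpose, so a compactness argument is enough.

**Lemma B.1** *For $\boldsymbol\tau\ne0$ and $\epsilon>0$, the set $\{\theta\in F:\operatorname{dist}(\theta+\boldsymbol\tau,F)\le\epsilon\}$ has length $O\big((\epsilon/|\boldsymbol\tau|)^{1/2}\big)$.*

**Proof:** We may assume that $\epsilon\le\frac12|\boldsymbol\tau|$ and that the set is nonempty. Then $|\boldsymbol\tau|\le2\operatorname{diam}F$. Parametrize $F$ by arc length, $s\mapsto\theta(s)$. For unit vectors $\mathbf u$ and $0\le h\le2\operatorname{diam}F$, put
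$$G(s)=\int_0^1dr\ \mathbf u\cdot\nabla e\big(\theta(s)+rh\mathbf u\big),\qquad\text{so that}\qquad h\,G(s)=e\big(\theta(s)+h\mathbf u\big).$$
For $\boldsymbol\tau=h\mathbf u$, we have $|G|\lesssim\epsilon/|\boldsymbol\tau|$ on the set in question.

We claim that $G$, $G'$ and $G''$ have no common zero. Let $e''$ be the Hessian of $e$. Differentiating $e(\theta(s))=0$ twice gives
$$\theta'\cdot e''(\theta)\,\theta'=-\nabla e(\theta)\cdot\theta''\ne0. \tag{B.1}$$
If $h=0$ and $G(s)=0$, then $\mathbf u=\pm\theta'(s)$, and $G'(s)\ne0$ by (B.1).

If $h>0$ and $G(s)=G'(s)=0$, then $\theta(s)+h\mathbf u=\theta(\bar s)$ is a second point of $F$ with a parallel tangent. By strict convexity $\theta'(\bar s)=-\theta'(s)$, and the normal vectors $\theta''(s)$ and $\theta''(\bar s)$ point in opposite directions. By (B.1) at $\bar s$,
$$h\,G''(s)=\nabla e(\theta(\bar s))\cdot\big(\theta''(s)-\theta''(\bar s)\big)\ne0.$$
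This proves the claim.

The three functions are continuous on the compact set of all $(s,\mathbf u,h)$. So there are $c>0$ and a fixed finite partition of $F$ into arcs with the following property. For every $(\mathbf u,h)$ and every arc, one of $|G|$, $|G'|$, $|G''|$ is at least $c$ throughout the arc.

For $\epsilon'<c$, the part of the arc where $|G|\le\epsilon'$ is then, respectively, empty, an interval of length at most $2\epsilon'/c$, or at most two intervals of length at most $4\sqrt{\epsilon'/c}$. For $\epsilon'\ge c$, the bound $O(\sqrt{\epsilon'})$ is trivial. ∎

## Notation

| Symbol | Interpretation | Reference |
|---|---|---|
| $\xi,\ \theta,\ J$ | coordinates near the Fermi curve and their Jacobian | (I.1) |
| $\kappa,\ f_\kappa,\ H_\kappa$ | label, total Fourier transform, momenta allowed by the label | Definition I.3 |
| $\mathcal L^{(j)},\ L^{(j)},\ W_j$ | compound ladder, its increment, rung at scale $j$ | Definition I.7 |
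| $\eta$ | $\min\{\varepsilon,\frac12(\aleph-\frac12)\}$ | start of §II |
| $\Vert\cdot\Vert_S$ | local Fourier norm | Definition II.1 |
| $D,\ \tau$ | window for the transfer momentum and its centre | Definition II.3 |
| $\Vert\cdot\Vert_{j,\kappa},\ \Vert\cdot\Vert_j$ | scaled norms of kernels | Definition II.3 |
| $b_\theta^{m,\sigma,\delta},\ b_\theta^m$ | scalar bubbles | Definition II.5 |
| $N_i$ | weight for rungs | before (II.4) |
| $c_\theta,\ g_\theta,\ \gamma_\theta,\ t_\theta$ | linear model at $\theta$ | Lemma I.1, start of §III |
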